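\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Set}[1]{\left\{\, #1 \,\right\}}
\newcommand{\Span}[1]{\langle\, #1 \,\rangle}
\newcommand{\Order}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GF}{GF}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Assu}{Cryptographic Assumptions}

\begin{document}


\title[Cipher groups without O'Nan-Scott]
{The group generated by the round functions of an AES-like cipher,
without the O'Nan-Scott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Caranti, Dalla Volta and Sala proved that the round functions of an
  AES-like cipher generate the alternating group. We give a shorter
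  proof, under weaker assumptions, in which two elementary counting
  arguments replace the O'Nan-Scott analysis. Guralnick's theorem on
  subgroups of prime power index is still used in the last step.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

A block cipher is a family of permutations of its message space, and
one may ask which group these permutations generate. The question goes
back to Coppersmith and Grossman~\cite{CG}. Kaliski, Rivest and
Sherman~\cite{KRS} showed that a small group is a weakness of the
cipher, and Paterson~\cite{Pat} that an imprimitive one may conceal a
trapdoor. Wernsdorf proved that the round functions of DES~\cite{WDES}
and of AES~\cite{WAES} generate the alternating group, and Sparr and
Wernsdorf~\cite{SW} treated a class of Rijndael-like ciphers.

Caranti, Dalla Volta and Sala~\cite{CDS} reached the same conclusion
from a few abstract conditions on the S-boxes and the mixing layer.
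They show that the group $G$ generated by the round functions is
primitive, and then go through the cases of Li's
refinement~\cite{Li} of the O'Nan-Scott theorem. The affine case is
excluded by means of radical rings~\cite{Rings}, and the wreath product
case by a computation in the decomposition that Li's theorem provides.
The almost simple case is settled by a theorem of
Guralnick~\cite{Gur}. The later extensions~\cite{ACDS, ACTT} also
proceed through Li's theorem.

Our aim is a more direct proof. We show that \emph{$G$ has a transitive
nonabelian simple subgroup}, using one lemma on invariant partitions
and two short counting arguments. Both counts exploit the fact that
translations are involutions. This part needs only textbook group
theory: the O'Nan-Scott theorem, Li's theorem and radical rings play no
role. Guralnick's theorem then identifies the simple subgroup, as
in~\cite{CDS}. It is the only result from the literature on which the
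proof relies. Since it depends on the classification of finite simple
groups, our proof is not classification-free.

The argument also shows that one of the hypotheses of~\cite{CDS} on the
S-boxes, now known as anti-crookedness, can be omitted. For S-boxes on
$3$, $4$ or $5$ bits, and under related assumptions, this was proved by
Aragona, Calderini, Tortora and Tota~\cite{ACTT}.

\section{Preliminaries}\label{sec:prelim}

Maps act on the right, $g^{h} = h^{-1} g h$, and $S_{x}$ denotes the
stabilizer of a point $x$ in a permutation group $S$.

The message space is a vector space
\begin{equation*}
  V = V_{1} \oplus \dots \oplus V_{n}
\end{equation*}
over $\GF(2)$, where $n > 1$ and every $V_{i}$ has dimension $m > 1$.
Put $d = m n$, and write $v_{i}$ for the component of $v \in V$ in
$V_{i}$. A \emph{wall} is a sum of some of the $V_{i}$; we count
$\{0\}$ and $V$ among the walls. Let $\sigma_{v}$ be the translation
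$x \mapsto x + v$, and let $T = \Set{\sigma_{v} : v \in V}$.

The \emph{round functions} are the maps $\rho \sigma_{k}$, for
$k \in V$. Here $\rho = \gamma \lambda$, the mixing layer $\lambda$
lies in $\GL(V)$, and
\begin{equation*}
  v \gamma = v_{1} \gamma_{1} + \dots + v_{n} \gamma_{n}
\end{equation*}
for certain permutations $\gamma_{i}$ of the $V_{i}$, the S-boxes. The
group generated by the round functions is $G = \Span{T, \rho}$.

\begin{Assu}
  We require the following.
  \begin{enumerate}
  \item[(1)] The map $\gamma$ fixes $0$, and $\gamma^{2} = 1$.
  \item[(2)] For some integer $r$ with $1 \le r < m/2$, and for every
    $i$,
    \begin{enumerate}
    \item[(a)] if $0 \ne u \in V_{i}$, then
      $(x + u) \gamma_{i} + x \gamma_{i}$ takes more than $2^{m-r-1}$
      values as $x$ ranges over $V_{i}$;
    \item[(b)] every proper $\gamma_{i}$-invariant subspace of $V_{i}$
      has codimension greater than $2 r$.
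    \end{enumerate}
  \item[(3)] If $U \lambda^{j}$ is a wall for all $j \ge 0$, then
    $U = \{0\}$ or $U = V$.
  \end{enumerate}
\end{Assu}

The assumptions of~\cite{CDS} are stronger in two respects. There the
set of values in~(2a) must in addition not be a coset of a subspace
(this is anti-crookedness), and the conclusion of~(3) is required as
soon as $U$, $U \lambda$ and $U \lambda^{2}$ are walls. So the
following result contains the main theorem of~\cite{CDS}. In
particular it applies to AES, for which the assumptions are verified
in~\cite[Section~2]{CDS} with $m = 8$ and $r = 1$.

\begin{theorem}\label{th:main}
  Under the Cryptographic Assumptions, $G = \Alt(V)$. Moreover, for any
  number $\ell \ge 1$ of rounds, the transformations
  $\rho \sigma_{k_{1}} \cdots \rho \sigma_{k_{\ell}}$ of the cipher
  with independent subkeys $k_{1}, \dots, k_{\ell} \in V$ generate
  $\Alt(V)$.
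\end{theorem}

The inclusion $G \le \Alt(V)$ is easy. An involution on $V$ is even
when its number of fixed points is divisible by $4$. A nontrivial
translation has no fixed points. A transvection has $2^{d-1}$, and
transvections generate $\GL(V)$. Each $\gamma_{i}$ has an even number
of fixed points, so the number for $\gamma$ is a product of $n \ge 2$
even integers.

We record two consequences of~(1). First, $\gamma$ maps every wall onto
itself and permutes its cosets. Second, as $\lambda$ normalizes $T$,
the group $G$ contains the regular elementary abelian subgroup
\begin{equation}\label{eq:Tgamma}
  T^{\gamma} = \gamma T \gamma = \rho T \rho^{-1}.
\end{equation}
This subgroup is also used in~\cite{ACTT}.

\section{Primitivity}\label{sec:prim}

The first lemma is a condensed form of the primitivity argument
of~\cite[Section~3]{CDS}, credited there to a referee; see
also~\cite{Impr}.

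\begin{lemma}\label{lemma:walls}
  A partition of $V$ that is invariant under $T$ and $T^{\gamma}$
  consists of the cosets of a wall. In particular, this holds for the
  orbits of a subgroup of $G$ normalized by $T$ and $T^{\gamma}$.
\end{lemma}

\begin{proof}
  The partition and its image under $\gamma$ are both $T$-invariant, so
  they consist of the cosets of subspaces $U$ and $U' = U \gamma$
  respectively. Let $u \in U$ have $u_{i} \ne 0$. We must show that
  $V_{i} \subseteq U$.

  The vectors $(x + u) \gamma + x \gamma$, for $x \in V_{i}$, lie in
  $U'$ and differ only in their $i$-th components. By~(2a) there are
  more than $2^{m-r-1}$ of them, so $U' \cap V_{i}$ has codimension at
  most $r$ in $V_{i}$. The subspace
  $U \cap V_{i} = (U' \cap V_{i}) \gamma$ has the same size. Hence
  $U \cap U' \cap V_{i}$ has codimension at most $2 r$ in $V_{i}$. It
  is $\gamma$-invariant, because $\gamma$ interchanges $U$ and $U'$,
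  and so it equals $V_{i}$ by~(2b).
\end{proof}

Together with~(3), this shows that $G$ is primitive. What we need is
the following variant.

\begin{lemma}\label{lemma:trans}
  Let $1 \ne S \le G$. If $T$ normalizes every $G$-conjugate of $S$,
  then $S$ is transitive on $V$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:Tgamma}, $T^{\gamma}$ also normalizes every conjugate of
  $S$. So the orbits of $S^{\rho^{j}}$ are the cosets of a wall
  $W_{j} \ne \{0\}$. Since $\rho$ fixes $0$, we have
  \begin{equation*}
    W_{j+1} = W_{j} \rho = W_{j} \gamma \lambda = W_{j} \lambda
  \end{equation*}
  for all $j \ge 0$. Now~(3) gives $W_{0} = V$.
\end{proof}

\section{Minimal normal subgroups}\label{sec:main}

Let $M$ be a minimal normal subgroup of $G$. It is transitive, by
Lemma~\ref{lemma:trans}. Like any minimal normal subgroup of a finite
group, it is either elementary abelian, or a direct product of
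nonabelian simple groups which $G$ permutes by conjugation. The next
two propositions are proved in Sections~\ref{sec:affine}
and~\ref{sec:product}.

\begin{proposition}\label{prop:affine}
  The group $M$ is not abelian.
\end{proposition}

\begin{proposition}\label{prop:product}
  The group $T$ normalizes each simple factor of $M$.
\end{proposition}

We also need the case $p = 2$ of Guralnick's list of the subgroups of
index $p^{a}$ in simple groups.

\begin{theorem}[{\cite[Theorem~1]{Gur}}]\label{th:Gur}
  Let $S$ be a finite nonabelian simple group with a subgroup of index
  $2^{d} > 1$. Then $S \cong \Alt(2^{d})$, or $S \cong \PSL(f, q)$ with
  $f$ a prime, $q$ a prime power, and $(q^{f} - 1)/(q - 1) = 2^{d}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Proposition~\ref{prop:affine}, $M$ has a nonabelian simple factor
  $S$. Its conjugates are simple factors of $M$, so $S$ is transitive
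  by Proposition~\ref{prop:product} and Lemma~\ref{lemma:trans}. Thus
  $S_{0}$ has index $2^{d}$ in $S$, and Theorem~\ref{th:Gur} applies.

  The linear groups are excluded as in~\cite{CDS}. If
  $1 + q + \dots + q^{f-1} = 2^{d}$, then $q$ is odd and $f$ is even,
  so $f = 2$ and $q = 2^{d} - 1$. Write $q = p^{e}$ with $p$ prime. As
  $q \equiv 3 \pmod{4}$, the exponent $e$ is odd. Then
  $(p^{e} + 1)/(p + 1)$ is an odd divisor of $2^{d}$, whence $e = 1$.
  But $2^{d} - 1$ is not prime, as it has the proper divisor
  $2^{m} - 1 > 1$. Therefore $S \cong \Alt(2^{d})$, and
  $S \le G \le \Alt(V)$ gives $G = \Alt(V)$.

  The second statement follows in the usual way. Let $N$ be the group
  generated by the products of $\ell$ round functions. For round
  functions $g, g_{1}, \dots, g_{\ell}$ we have
  \begin{equation*}
    g^{-1} (g_{1} \cdots g_{\ell}) g
    = (g^{\ell})^{-1} (g^{\ell-1} g_{1}) (g_{2} \cdots g_{\ell} g)
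    \in N,
  \end{equation*}
  so $N$ is normal in $G$. It contains $\rho^{\ell} \sigma_{k}$ for all
  $k \in V$, so it is nontrivial. Since $G$ is simple, $N = G$.
\end{proof}

\section{The affine case}\label{sec:affine}

Here we use the fact that a linear involution in characteristic $2$
fixes a subspace of at least half the dimension. Calderini and
Sala~\cite{CS} used the same fact to bound from below the differential
uniformity of maps that are affine for a hidden sum. We apply it within
a single $V_{i}$, to all the values of a difference map.

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
  Suppose $M$ is abelian. Being transitive, it is then a regular
  elementary abelian $2$-group. The $2$-group $T^{\gamma}$ normalizes
  $M$, so it centralizes some $1 \ne \mu \in M$. A regular abelian
  group is its own centralizer in $\Sym(V)$, and thus
  $\mu = \gamma \sigma_{u} \gamma$ for some $u \ne 0$. Choose $i$ with
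  $u_{i} \ne 0$, and consider
  \begin{equation*}
    \delta : V_{i} \to V, \qquad \delta(x) = x \mu + x.
  \end{equation*}
  For $y \in V_{i}$ we have
  $\delta(y \gamma) = (y + u) \gamma + y \gamma$. So~(2a) and
  $r < m/2$ give
  \begin{equation}\label{eq:many}
    \Order{\delta(V_{i})} > 2^{m-r-1} \ge 2^{\lfloor m/2 \rfloor}.
  \end{equation}

  Let $A$ consist of the elements of $M$ that map every coset of
  $V_{i}$ to itself. Both $T$ and $T^{\gamma}$ permute these cosets, so
  they normalize $A$. The commutators $[\mu, \sigma_{a}]$, for
  $a \in V_{i}$, lie in $A$. They are not all trivial, for otherwise
  $\delta$ would be constant. By Lemma~\ref{lemma:walls}, the orbits of
  $A$ are the cosets of a nonzero wall, which can only be $V_{i}$. As
  $M$ is regular, $A$ is elementary abelian of order $2^{m}$.

  Now take $x \in V_{i}$, and put $c = \delta(x)$. Conjugation by
  $\sigma_{c}$ is a linear map $\alpha$ on $A$ with
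  $(\alpha - 1)^{2} = 0$. Hence $C = C_{A}(\sigma_{c})$, the kernel of
  $\alpha - 1$, has order at least $2^{\lceil m/2 \rceil}$. For
  $\nu \in C$,
  \begin{equation*}
    x \nu \mu = x \mu \nu = x \sigma_{c} \nu = x \nu \sigma_{c},
  \end{equation*}
  that is, $\delta(x \nu) = c$. The points $x \nu$ are distinct and lie
  in $V_{i}$. So $\delta$ takes each of its values at least
  $2^{\lceil m/2 \rceil}$ times, and
  $\Order{\delta(V_{i})} \le 2^{\lfloor m/2 \rfloor}$. This
  contradicts~\eqref{eq:many}.
\end{proof}

\section{The product case}\label{sec:product}

In~\cite{CDS} the conclusion of Proposition~\ref{prop:product} is read
off from Li's theorem. The direct proof below is suggested by product
actions, where a translation has to move all points by the same Hamming
distance. Comparing stabilizers rather than coordinates spares us the
construction of a product decomposition.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
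  Let $\mathcal{S}$ be the set of simple factors of $M$, and let
  $S \in \mathcal{S}$. Since $M = S \, C_{M}(S)$ is transitive, the
  stabilizers $S_{x}$, for $x \in V$, form a single conjugacy class of
  subgroups of $S$. The orbits of $S$ therefore have a common length,
  which divides $2^{d}$ and is not $1$. As $S$ is not a $2$-group, we
  get $1 < S_{x} < S$, and so $S_{x}$ is not normal in $S$.

  Fix $t \in T$, and for $x \in V$ let
  \begin{equation*}
    \kappa(x) = \bigl\lvert
      \Set{S \in \mathcal{S} : S_{x} = S_{x t}}
    \bigr\rvert.
  \end{equation*}
  The group $T$ is transitive on $V$, centralizes $t$, and permutes
  $\mathcal{S}$. Hence $\kappa$ is constant.

  Suppose $R^{t} \ne R$ for some $R \in \mathcal{S}$. We fix $x$ and
  compute $\kappa(x s)$ for $s \in R$. Note that $x s t = x t s^{t}$,
  with $s^{t} \in R^{t}$.

  A factor $S \ne R, R^{t}$ is centralized by $s$ and $s^{t}$, so that
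  $S_{x s} = S_{x}$ and $S_{x s t} = S_{x t}$. Its contribution to
  $\kappa(x s)$ is thus independent of $s$. The factors $R$ and $R^{t}$
  contribute equally, because the involution $t$ interchanges them, and
  also interchanges $x s$ and $x s t$. Finally, $s^{t}$ centralizes
  $R$, so $R$ contributes precisely when
  \begin{equation*}
    (R_{x})^{s} = R_{x t}.
  \end{equation*}
  This holds for some $s \in R$, since the two stabilizers are
  conjugate in $R$. It does not hold for all $s \in R$, since $R_{x}$
  is not normal in $R$. So $\kappa$ is not constant, a contradiction.
\end{proof}

\end{document}
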